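\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\DeclareMathOperator*{\Res}{Res}
\newcommand{\OK}{\mathcal{O}}

\begin{document}

\title[Irrationality of $q$-analogues of $\zeta(3)$ and $\zeta(5)$]
{On the irrationality of the two-one $q$-analogues of $\zeta(3)$ and $\zeta(5)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kh.~and T.~Hessami Pilehrood found rapidly convergent series for the $q$-zeta star values
$\zeta_q^\star[\{2\}^s,1]$, which tend to $2\zeta(2s+1)$ as $q\to1$, and suggested that the case $s=1$ might lead to a
$q$-analogue of Ap\'ery's theorem. We prove such a theorem and also reach weight five: the numbers
$1$, $\zeta_q^\star[1]$, $\zeta_q^\star[2,1]$, $\zeta_q^\star[2,2,1]$ are linearly independent over $\mathbb{Q}(q)$, with a finite
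measure, whenever $1/q$ is an integer other than $0,\pm1$, a Pisot number or a Salem number. For every $w$, we obtain the same
conclusion for $1$ and the series $\sum_k q^{mk^2}/[k]_q^j$, $1\le j\le w$, as soon as $m\ge w^2/18$.
\end{abstract}

\maketitle

\section{Introduction}

For a complex number $q$ with $0<|q|<1$, write $[k]_q=(1-q^k)/(1-q)$. To positive integers $s_1,\ldots,s_m$ one attaches the
$q$-zeta star value
\begin{equation*}
\zeta_q^\star[s_1,\ldots,s_m]=\sum_{k_1\ge\cdots\ge k_m\ge1}\frac{q^{k_1+\cdots+k_m}}{[k_1]_q^{s_1}\cdots[k_m]_q^{s_m}}.
\end{equation*}
Kh.~and T.~Hessami Pilehrood \cite{HP} extended to these series the two-one formula of Ohno, Zudilin and Zhao \cite{OZ}, \cite{Zhao}.
The first case of their result is
\begin{equation}\label{two-one}
\zeta_q^\star[\{2\}^s,1]=\sum_{k=1}^\infty\frac{1+q^k}{[k]_q^{2s+1}}\,q^{k^2+sk},\qquad s\ge0,
\end{equation}
where $\{2\}^s$ stands for $s$ copies of $2$. It is stated in \cite{HP} for $0<q<1$ and holds in the unit disc by analytic continuation.
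For $s\ge1$ the right-hand side tends to $2\zeta(2s+1)$ as $q\to1^-$. The authors of \cite{HP} pointed out that Ap\'ery's theorem \cite{Ap}
had no known $q$-analogue, and proposed \eqref{two-one} with $s=1$ as a possible tool for finding one.

Earlier arithmetic work concerns mainly the series $\zeta_q(s)=\sum_{n\ge1}\sigma_{s-1}(n)q^n$, where $\sigma_j(n)=\sum_{d\mid n}d^j$ and $1/q$ is an
integer. The irrationality of $\zeta_q(1)$ goes back to Erd\H{o}s \cite{Er} (see also Borwein \cite{Bo}), and that of $\zeta_q(2)$ to Duverney \cite{Du}.
Postelmans and Van Assche \cite{PV} showed that $1,\zeta_q(1),\zeta_q(2)$ are linearly independent. For even $s$, the number $\zeta_q(s)$ is
transcendental by Nesterenko's theorem \cite{Ne}. In odd weight, Krattenthaler, Rivoal and Zudilin \cite{KRZ} proved that infinitely many $\zeta_q(s)$ are
irrational, and Jouhet and Mosaki \cite{JM} proved that at least one of $\zeta_q(3),\zeta_q(5),\zeta_q(7),\zeta_q(9)$ is irrational.
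For ordinary zeta values, the irrationality of $\zeta(5)$ was obtained very recently by Fauzan \cite{Fa}. We have not found in the literature an
irrationality proof for any individual multiple $q$-zeta value that is an analogue of $\zeta(3)$ or $\zeta(5)$.

In this paper we show that \eqref{two-one} leads to such a proof in both weights.

We call $q$ \emph{admissible} if $p=1/q$ is an algebraic integer, $|p|>1$, and all conjugates of $p$ other than $p$ and $\bar p$ lie in the closed unit
disc. Thus $p$ may be a rational or imaginary quadratic integer with $|p|>1$, a Pisot number, or a Salem number. We put $K=\mathbb{Q}(q)$, denote by $\OK$ its
ring of integers, and let $\|b\|$ be the largest modulus of a conjugate of $b\in K$. We say that $\xi_1,\ldots,\xi_n$ are \emph{linearly independent over $K$ with a
finite measure} if there is a constant $\mu$ such that
$$
|b_1\xi_1+\cdots+b_n\xi_n|\ge H^{-\mu}
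$$
for all $H\ge2$ and all nonzero $(b_1,\ldots,b_n)\in\OK^n$ with $\|b_i\|\le H$.

\begin{theorem}\label{T1}
Let $q$ be admissible. Then the numbers
$$
1,\qquad \zeta_q^\star[1],\qquad \zeta_q^\star[2,1],\qquad \zeta_q^\star[2,2,1]
$$
are linearly independent over $K$ with a finite measure.
\end{theorem}

Theorem \ref{T1} is a special case of the next statement, in which the weight may be arbitrarily large if the quadratic exponent is large enough.

\begin{theorem}\label{T2}
Let $q$ be admissible and $z\in K^\times$. Let $\kappa,w$ be positive integers such that either $(\kappa,w)=(2,5)$ or $w\le3\sqrt{\kappa}$. Then $1$ and the
$\kappa+w$ numbers
\begin{equation*}
\sum_{k=1}^\infty\frac{z^kq^{\kappa k(k-1)/2}}{[k]_q^{\,j}},\qquad -\kappa<j\le w,
\end{equation*}
are linearly independent over $K$ with a finite measure.
\end{theorem}

Expanding \eqref{two-one} in powers of $q$, we can state the main case in terms of divisor sums.

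\begin{corollary}\label{C1}
Let $1/q$ be an integer other than $0,\pm1$. Then
\begin{align*}
\frac{\zeta_q^\star[2,1]}{(1-q)^3}&=\sum_{n=1}^\infty\bigl(\sigma_2(n)-n\sigma_0(n)\bigr)q^n,\\
\frac{12\,\zeta_q^\star[2,2,1]}{(1-q)^5}&=\sum_{n=1}^\infty\bigl(\sigma_4(n)-(4n+1)\sigma_2(n)+n(3n+1)\sigma_0(n)\bigr)q^n
\end{align*}
are irrational, and neither is a Liouville number.
\end{corollary}

The choice $\kappa=2m$, $z=q^m$ in Theorem \ref{T2} gives a $q$-version of the conjectured linear independence of $1,\zeta(2),\ldots,\zeta(w)$.

\begin{corollary}\label{C2}
Let $q$ be admissible, and let $w,m$ be positive integers with $m\ge w^2/18$. Then the numbers
$$
1,\quad\sum_{k=1}^\infty\frac{q^{mk^2}}{[k]_q},\quad\sum_{k=1}^\infty\frac{q^{mk^2}}{[k]_q^2},\quad\ldots,\quad\sum_{k=1}^\infty\frac{q^{mk^2}}{[k]_q^w}
$$
are linearly independent over $K$.
\end{corollary}

{\it Remark.} The proofs use Hankel determinants. These were applied to $q$-series by B\'ezivin \cite{Be}; their order at $q=0$ and their cyclotomic factors were
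studied in \cite{KRVZ}, and further applications were given by Zudilin \cite{Zu1}, \cite{Zu2}. From Fauzan \cite{Fa} we take the idea of building the determinant from
a functional on rational functions whose simple poles carry the tails of the series. What is specific to our construction is that the functional also involves both formal
solutions, at $0$ and at $\infty$, of the $q$-difference equation satisfied by the tails. Because of the quadratic exponent in \eqref{two-one}, these two solutions
have no cyclotomic denominators.

{\it Remark.} Our estimates do not reach $\zeta_q^\star[2,2,2,1]$. They also do not apply to the series $\zeta_q(3)$ and $\zeta_q(5)$, which differ from the numbers in
Corollary \ref{C1}.

\section{A $q$-difference equation and its Hankel determinants}

Here we define the determinants and show that sufficiently many of them are nonzero. Fix an admissible $q=1/p$, a number $z\in K^\times$, and arbitrary positive
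integers $\kappa,w$. Let
\begin{equation*}
f(x)=\sum_{-\kappa<j\le w}\frac{b_j}{(1-x)^j}\ne0,\qquad \xi=\sum_{k=1}^\infty z^kq^{\kappa k(k-1)/2}f(q^k),
\end{equation*}
where $b_j\in\OK$. Let $X\in\OK$, and let $H\ge2$ be an upper bound for $\|X\|$ and all $\|b_j\|$. Our aim is a lower bound for $|\xi-X|$.

We replace $q$ by a variable $Q$, keeping $z$, $f$ and $X$ constant. For $k\in\mathbb{Z}$ put
$$
g_k=z^kQ^{\kappa k(k-1)/2},\qquad u_k(x)=g_k\,x^{\kappa k}f(Q^kx),
$$
and define
\begin{gather*}
U(x)=\sum_{k\ge0}u_k(x),\qquad V(x)=-\sum_{k\ge1}u_{-k}(x),\\
T_n=\frac1{g_n}\Bigl(X-\sum_{k=1}^{n-1}g_kf(Q^k)\Bigr),\qquad n\ge1.
\end{gather*}
We regard $U$ as a power series in $x$. Since $f(x)=O(x^{\kappa-1})$ at infinity, we may regard $V$ as a power series in $1/x$. The coefficients of both series lie in
$\OK[z^{\pm1}][Q^{\pm1}]$.

\begin{lemma}\label{L-eq}
Both $U$ and $V$ satisfy the equation
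\begin{equation}\label{eq}
Y(x)=f(x)+zx^\kappa Y(Qx),
\end{equation}
and for $n\ge1$ we have
\begin{align}
T_n&=f(Q^n)+zQ^{\kappa n}T_{n+1},\label{rec}\\
T_n&=\frac{X}{g_n}-\sum_{k=1}^{n-1}u_{-k}(Q^n).\label{tail}
\end{align}
Moreover, for $Q=q$ equation \eqref{eq} has no solution in $\mathbb{C}(x)$.
\end{lemma}

\begin{proof}
The identities follow from $zx^\kappa u_k(Qx)=u_{k+1}(x)$ and $g_{n+k}=g_ng_kQ^{\kappa nk}$.

Let $Q=q$. Comparing orders at $x=0$, we see that $Y(x)=zx^\kappa Y(qx)$ has no nonzero solution in $\mathbb{C}((x))$. Hence a rational solution of \eqref{eq} would
coincide with $U$. The series $\sum_{k\ge0}u_k$ defines a meromorphic function on $\mathbb{C}$. If $f$ has a pole at $1$, then $u_k$ is the only term with a pole at
$p^k$, so $U$ has infinitely many poles. Otherwise $f$ is a nonzero polynomial of degree less than $\kappa$. Then the polynomials $u_k$ have no monomials in common, and
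$U$ is entire but not a polynomial. In both cases $U$ is not rational.
\end{proof}

For positive integers $M,N$ put
$$
D(x)=x^M\prod_{n=1}^N(x-Q^n),
$$
and define a linear functional on polynomials $A(x)$ by
\begin{equation}\label{L}
L(A)=\Res_{x=0}\frac{UA}{D}+\sum_{n=1}^N\frac{T_nA(Q^n)}{D'(Q^n)}+\Res_{x=\infty}\frac{VA}{D}.
\end{equation}
As usual, the residue at infinity is minus the coefficient of $1/x$. The determinants that we study are
$$
\Delta_h(Q)=\det\bigl(L(x^{i+j})\bigr)_{0\le i,j<h}\in K(Q),\qquad \Delta_0=1.
$$
The monomials $x^i$ may be replaced here by any monic polynomials of the same degrees.

The next lemma adapts to our setting an argument of Kronecker type used by Fischler, Lai, Sprang and Zudilin \cite[Section 5]{FLSZ}.

\begin{lemma}\label{L-nonzero}
For any positive integers $M,N,h_0$ there is an integer $h$ such that $h_0\le h\le h_0+w+\kappa$ and $\Delta_h(q)\ne0$.
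\end{lemma}

\begin{proof}
Let $Q=q$ and $h_1=h_0+w+\kappa$. We first show that no nonzero polynomial $A$ of degree less than $h_0$ satisfies
\begin{equation}\label{orth}
L(x^jA)=0,\qquad 0\le j<h_1.
\end{equation}
Suppose that $A$ does. Choose a polynomial $B$ with
$$
B\equiv AU\pmod{x^M},\qquad B(q^n)=A(q^n)T_n\quad(1\le n\le N).
$$
Adding a polynomial multiple of $D$ to $B$, we may assume that $(AV-B)/D=O(1/x)$ at infinity. The residues of $x^jB/D$ sum to zero, and so \eqref{L} gives
$$
L(x^jA)=\Res_{x=\infty}\frac{x^j(AV-B)}{D}.
$$
Thus \eqref{orth} means that $AV-B=O(x^{M+N-h_1-1})$.

Now consider the polynomial
$$
E(x)=(1-x)^w\bigl(A(qx)B(x)-f(x)A(x)A(qx)-zx^\kappa A(x)B(qx)\bigr).
$$
By \eqref{eq}, for $Y=U$ and for $Y=V$ we have
$$
E(x)=(1-x)^w\bigl(A(qx)\,(B-AY)(x)-zx^\kappa A(x)\,(B-AY)(qx)\bigr).
$$
The choice $Y=V$ gives $\deg E\le M+N-2$, and the choice $Y=U$ shows that $x^M$ divides $E$. By \eqref{rec}, $E$ also vanishes at $q,\ldots,q^{N-1}$. Hence $E=0$, and
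$B/A$ is a rational solution of \eqref{eq}. This contradicts Lemma \ref{L-eq}.

Let $m\le h_1$ be maximal with $\Delta_m(q)\ne0$, and suppose that $m<h_0$. There is a monic polynomial $A$ of degree $m$ with $L(x^jA)=0$ for $j<m$. Let $t$ be minimal
with $L(x^tA)\ne0$; by the first part of the proof, $m\le t<h_1$. In the basis $1,\ldots,x^{m-1},A,xA,\ldots,x^{t-m}A$, the matrix of the bilinear form $L(A_1A_2)$ is block
diagonal. The first block has determinant $\Delta_m(q)$. The second has entries $L(x^{i+j}A^2)$, which vanish for $i+j<t-m$ and equal $L(x^tA)$ for $i+j=t-m$.
Therefore $\Delta_{t+1}(q)\ne0$, contrary to the choice of $m$.
\end{proof}

\section{Estimates for the Hankel determinants}

We now estimate $\Delta_h$ at the roots of unity, at $Q=\infty$ and at $Q=q$. Fix real numbers $\alpha,\eta$ with
\begin{equation}\label{par}
0<\alpha\le\eta\le\alpha+\kappa,\qquad \alpha+\eta>1.
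\end{equation}
For large $N$, let $M=\lfloor(\alpha+\eta-1)N\rfloor$, let $h$ be given by Lemma \ref{L-nonzero} with $h_0=\lceil\eta N\rceil$, and put $a=M+N-h$ and $\Delta=\Delta_h$. Then
$$
h=\eta N+O(1),\qquad a=\alpha N+O(1),\qquad a\le h,\qquad \Delta(q)\ne0.
$$
Unless otherwise stated, constants depend only on $q,z,\kappa,w,\alpha,\eta$, and not on $f$ or $X$. The three estimates involve the numbers
\begin{align}
\gamma&=\frac1{\pi^2}\Bigl(w+1+\frac1{2w+4}\Bigr),\nonumber\\
\beta&=\frac\eta2-\frac{(\eta+\alpha-1)^3}{12\kappa}-\frac{(\eta-\alpha+1)^3}{12(\kappa+1)},\nonumber\\
\theta&=\int_0^{\alpha/(w+\kappa)}(\eta-w\rho)\bigl(\alpha-(w+\kappa)\rho\bigr)\,d\rho
=\frac{\eta\alpha^2}{2(w+\kappa)}-\frac{w\alpha^3}{6(w+\kappa)^2}.\label{theta}
\end{align}

Let $\Phi_l$ be the $l$th cyclotomic polynomial, write $y_+=\max(y,0)$, and put
$$
\Omega(Q)=\prod_{l=1}^{N}\Phi_l(Q)^{e_l},\qquad e_l=(w+1)(N-l)_++\sum_{j\ge0}\bigl(N-(w+3+2j)l\bigr)_+.
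$$

\begin{theorem}\label{t-cyc}
There is a positive integer $d_N=e^{O(N^2)}$ such that $d_N\Omega\Delta\in\OK[Q^{\pm1}]$. Furthermore,
$$
\deg\Omega\le\gamma N^3+O(N^2\log^2N),\qquad \sum_le_l=O(N^2\log N).
$$
\end{theorem}

\begin{proof}
Put $c_n=T_n/D'(Q^n)$, and let $v_n$ be the column $(Q^{ni})_{0\le i<h}$. By \eqref{L}, the $j$th column of our matrix is $Z_j+\sum_nc_nQ^{nj}v_n$, where $Z_j$ comes from the
residues at $0$ and $\infty$ and has entries in $K[Q^{\pm1}]$. We expand by multilinearity; terms containing some $v_n$ twice vanish. This writes $\Delta$ as a sum of terms
$$
\pm\prod_{n\in S}c_n\cdot\det(Q^{nj})_{n\in S,\,j\in J}\cdot\det\bigl((v_n)_{n\in S},(Z_j)_{j\notin J}\bigr),
$$
where $S\subset\{1,\ldots,N\}$, $J\subset\{0,\ldots,h-1\}$ and $|S|=|J|$. Each of the two determinants is an alternating polynomial in the quantities $Q^n$, $n\in S$, with
coefficients in $K[Q^{\pm1}]$. Hence the term is a multiple, by an element of $K[Q^{\pm1}]$, of
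\begin{equation}\label{term}
\prod_{n\in S}c_n\prod_{\substack{n,n'\in S\\ n<n'}}(Q^n-Q^{n'})^2.
\end{equation}

The only possible poles of \eqref{term} in $\mathbb{C}^\times$ are roots of unity. At a primitive $l$th root of unity, $Q^n-Q^{n'}$ with $n\ne n'$ has a simple zero if $l\mid n-n'$ and does
not vanish otherwise. At the same point, $T_n$ is regular for $n\le l$ and has a pole of order at most $w$ for $n>l$. Consider a residue class modulo $l$ that has $m\ge1$ elements in
$\{1,\ldots,N\}$, of which $k$ belong to $S$. Its contribution to the order of the pole of \eqref{term} is at most
$$
k(m-1)-k(k-1)+w\min(k,m-1).
$$
For $k=m$ this equals $w(m-1)$. For $k=m-1-i$ with $i\ge0$, it equals
$$
(m-1-i)(w+1+i)=(w+1)(m-1)+\sum_{j=0}^{i-1}(m-w-3-2j).
$$
So the contribution never exceeds $(w+1)(m-1)_++\sum_{j\ge0}(m-w-3-2j)_+$. The sizes $m$ of the $l$ classes differ by at most $1$. Therefore, for each integer $t\ge1$, the sum
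of $(m-t)_+$ over the classes is $(N-tl)_+$. Thus the order of the pole is at most $e_l$, and $\Omega\Delta\in K[Q^{\pm1}]$.

Choose a positive integer $d$ with $dz,\,d/z\in\OK$. Only powers $z^k$ with $k=O(N)$ occur in the entries of the matrix. Hence, for a suitable $d_N=d^{O(N^2)}$, the function
$d_N\Omega\Delta$ is an element of $\OK[Q^{\pm1}]$ divided by a product of cyclotomic polynomials. The division is exact and the divisor is monic, so the quotient lies in
$\OK[Q^{\pm1}]$.

Finally, we integrate Mertens' estimate $\sum_{l\le y}\varphi(l)=3y^2/\pi^2+O(y\log(y+2))$ for Euler's function. For $1\le t\le N$ this gives
$$
\sum_l\varphi(l)(N-tl)_+=\frac{N^3}{\pi^2t^2}+O\Bigl(\frac{N^2\log N}{t}\Bigr).
$$
Since $t^{-2}<\frac12\bigl(\frac1{t-1}-\frac1{t+1}\bigr)$ for $t>1$, we have $\sum_{j\ge0}(w+3+2j)^{-2}<1/(2w+4)$, and the bound for $\deg\Omega$ follows. The bound for $\sum e_l$
follows from $\sum_l(N-tl)_+\le N^2/t$.
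\end{proof}

By the degree of a rational function of $Q$ we mean the degree of its numerator minus that of its denominator.

\begin{theorem}\label{t-deg}
We have $\deg\Delta\le-\beta N^3+O(N^2)$.
\end{theorem}

\begin{proof}
Let $0\le m\le2h-2$, $R(x)=x^m/D(x)$ and $y=m-M$. We let $Q$ be real and tend to $+\infty$, with $N$, $f$ and $X$ fixed. By \eqref{tail} and \eqref{L},
\begin{equation}\label{split}
\begin{split}
L(x^m)&=\sum_{k\ge0}\Res_{x=0}u_kR+X\sum_{n=1}^N\frac1{g_n}\Res_{x=Q^n}R\\
&\quad-\sum_{k\ge1}\Bigl(\sum_{k<n\le N}\Res_{x=Q^n}u_{-k}R+\Res_{x=\infty}u_{-k}R\Bigr).
\end{split}
\end{equation}
Only terms with $k=O(N)$ are nonzero. To each term we attach a number $\rho=O(N)$ as follows.

In the first sum, the $k$th term equals $\frac1{2\pi i}\oint u_kR\,dx$ over the circle $|x|=Q^\rho$ with $\rho=-k-\frac12$, since $0$ is the only pole inside. In the third sum, the
$k$th term, taken with its minus sign, equals $\frac1{2\pi i}\oint u_{-k}R\,dx$ over $|x|=Q^\rho$ with $\rho=k+\frac12$, since the bracket contains all residues outside that circle. For
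the $n$th term of the second sum we take $\rho=n$.

On the corresponding circles $u_k$ and $u_{-k}$ are $\ll Q^{-\kappa\rho^2/2+O(N)}$, and the same bound holds for $1/g_n$. Here the factor implied by $\ll$ may depend on anything except
$Q$. Also, $|x-Q^n|\asymp Q^{\max(n,\rho)}$ when $|x|=Q^\rho$ and $\rho\ne n$. Hence every term of \eqref{split} is $\ll Q^{F(\rho)+O(N)}$, where
$$
F(\rho)=-\frac{\kappa\rho^2}2+y\rho-\int_0^N\max(t,\rho)\,dt.
$$
We have
$$
F(\rho)+\frac{N^2}2=\begin{cases}y\rho-\kappa\rho^2/2,&\rho\le0,\\ y\rho-(\kappa+1)\rho^2/2,&0\le\rho\le N.\end{cases}
$$
For $\rho\ge N$, condition \eqref{par} gives $F'(\rho)\le 2h-M-(\kappa+1)N\le O(1)$, so that $F(\rho)\le F(N)+O(N)$ in our range. Consequently,
$$
\deg L(x^m)\le-\frac{N^2}2+\psi(m-M)+O(N),\qquad
\psi(y)=\begin{cases}y^2/(2\kappa),&y\le0,\\ y^2/(2\kappa+2),&y\ge0.\end{cases}
$$
The function $\psi$ is convex, and so $2\psi(i+j-M)\le\psi(2i-M)+\psi(2j-M)$. Applying this to each term in the expansion of the determinant, we get
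\begin{align*}
\deg\Delta&\le-\frac{hN^2}2+\sum_{i=0}^{h-1}\psi(2i-M)+O(N^2)\\
&=-\frac{hN^2}2+\frac{M^3}{12\kappa}+\frac{(2h-M)^3}{12(\kappa+1)}+O(N^2)=-\beta N^3+O(N^2).\qedhere
\end{align*}
\end{proof}

The last estimate is the only one that requires $X$ to be close to $\xi$.

\begin{theorem}\label{t-an}
There is a constant $C_0>0$ such that, if $|\xi-X|\le e^{-C_0N^2}$, then
$$
|\Delta(q)|\le H^h\,|q|^{\theta N^3}e^{O(N^2)}.
$$
\end{theorem}

\begin{proof}
Let $Q=q$. The function $U$ is meromorphic on $\mathbb{C}$, with poles of order at most $w$ at $1,p,p^2,\ldots$ and no other poles, and $T_n=U(q^n)+(X-\xi)/g_n$. For
$|x|\ge|q|^{1/2}$ and $k\ge1$ we have $|f(p^kx)|\ll H|p^kx|^{\kappa-1}$. So the series for $V$ converges uniformly in this region, and $V(x)=O(H)$ there. Therefore
\begin{equation}\label{contour}
L(A)=\frac1{2\pi i}\oint_{|x|=|q|^{1/2}}\frac{(U-V)A}{D}\,dx+(X-\xi)\sum_{n=1}^N\frac{A(q^n)}{g_nD'(q^n)}.
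\end{equation}

Put
$$
r=\Bigl\lfloor\frac a{w+\kappa}\Bigr\rfloor,\qquad r_i=\min\bigl(\lfloor i/w\rfloor,r\bigr),\qquad A_i(x)=\prod_{m=0}^{i-1}(x-p^{r_m}).
$$
Then $\Delta(q)=\det(L(A_iA_j))$, and $A_i$ is divisible by $\prod_{k<r_i}(x-p^k)^w$. Let $j\le i<h$ and $A=A_iA_j$. The integrand in \eqref{contour} has no poles at $p^k$ for
$0\le k<r_i$, so we may move the contour to $|x|=|p|^{r_i-1/2}$. On this circle,
$$
|A(x)|\le(2|p|^{r_i})^{i+j},\qquad |D(x)|\gg|x|^{h+a}.
$$
Moreover, $|1-q^kx|\ge1-|q|^{1/2}$ for all $k\ge0$, whence $|f(q^kx)|\le He^{O(N)}$ and
$$
|U(x)|\le He^{O(N)}\sum_{k\ge0}|z|^k|p|^{\kappa r_i^2/2-\kappa(k-r_i)^2/2}\le H|p|^{\kappa r_i^2/2}e^{O(N)}.
$$
Thus the integral is at most $H|p|^{G_i(r_i)+G_j(r_i)}e^{O(N)}$ in modulus, where
$$
G_j(\rho)=\frac{\kappa\rho^2}4+\Bigl(j-\frac{h+a}2\Bigr)\rho.
$$

We claim that $G_j(r_i)\le G_j(r_j)$. Indeed, if $r_j<r_i$, then $j<wr$, and on $[0,r]$ we have
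$$
G_j'(\rho)\le(w+\kappa)r-\frac{h+a}2\le\frac{a-h}2\le0.
$$
Next, the sum over $n$ in \eqref{contour} is at most $e^{O(N^2)}$ in modulus, and $G_i(r_i)=O(N^2)$. Hence, if $C_0$ is large enough,
$$
|L(A_iA_j)|\le H|p|^{G_i(r_i)+G_j(r_j)}e^{O(N)}
$$
for all $i,j<h$. It follows that $|\Delta(q)|\le H^h|p|^{2\sum_iG_i(r_i)}e^{O(N^2)}$.

For $0\le\rho<r$, the indices $i<h$ with $r_i>\rho$ form an interval from $w\rho+O(1)$ to $h-1$. Therefore
\begin{align*}
2\sum_{i=0}^{h-1}G_i(r_i)&=\int_0^r\sum_{i:\,r_i>\rho}(\kappa\rho+2i-h-a)\,d\rho\\
&=-\int_0^r(h-w\rho)\bigl(a-(w+\kappa)\rho\bigr)\,d\rho+O(N^2),
\end{align*}
which is $-\theta N^3+O(N^2)$ by \eqref{theta}.
\end{proof}

\section{Applications to $q$-zeta star values}

It remains to turn $\Delta(q)$ into a nonzero algebraic integer and to estimate its norm. By Theorems \ref{t-cyc} and \ref{t-deg}, there is an integer
$n_0=(\gamma-\beta)N^3+O(N^2\log^2N)$ such that
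$$
P(t)=d_N\,t^{n_0}\,\Omega(1/t)\,\Delta(1/t)
$$
belongs to $\OK[t]$. Thus $P(p)$ is a nonzero element of $\OK$. By M\"obius inversion, $\Phi_l(Q)$ is, up to sign, a product of factors $(1-Q^n)^{\pm1}$ with distinct $n$. Hence
$|\Phi_l(Q)|\le\prod_{n\ge1}(1-|Q|^n)^{-1}$ for $|Q|<1$, and Theorem \ref{t-cyc} gives
\begin{equation}\label{Om}
|\Omega(Q)|\le e^{O_{|Q|}(N^2\log N)},\qquad |Q|<1.
\end{equation}
The following lemma controls the conjugates of $P(p)$.

\begin{lemma}\label{L-conj}
Let $\varepsilon>0$, and let $\sigma\colon K\to\mathbb{C}$ be an embedding with $|\sigma(p)|\le1$. Then $|\sigma(P(p))|\le H^he^{\varepsilon N^3}$ for $N\ge N_0(\varepsilon)$,
uniformly in $f$ and $X$.
\end{lemma}

\begin{proof}
The conjugate polynomial $P^\sigma$ is given by the same construction applied to $\sigma(z)$, $\sigma(b_j)$ and $\sigma(X)$. Fix $R>1$, and let $|t|=R$ and $Q=1/t$.

The two residues in \eqref{L} involve only the first $O(N)$ coefficients of $U$, of $V$ and of the expansions of $1/D$. Hence, for $A=x^{i+j}$, they are Laurent polynomials in $Q$ with
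exponents $O(N^2)$ and with the sum of the moduli of their coefficients at most $He^{O(N)}$. In the middle sum of \eqref{L}, each term involves powers of $Q$ with exponents $O(N^2)$ and
at most $N+w$ denominators $1-Q^n$, each of modulus at least $1-1/R$. So every entry of the matrix is at most $HR^{O(N^2)}e^{O_R(N)}$ in modulus. Together with \eqref{Om}, this yields
$$
|P^\sigma(t)|\le H^hR^{C_1N^3}e^{O_R(N^2\log N)},
$$
where $C_1$ does not depend on $R$. By the maximum principle, the same bound holds at $t=\sigma(p)$. It suffices to choose $R$ with $C_1\log R<\varepsilon$.
\end{proof}

\begin{theorem}\label{t-crit}
Suppose that $\delta=\beta+\theta-\gamma$ is positive for some $\alpha,\eta$ satisfying \eqref{par}. Then $|\xi-X|>H^{-\mu}$, where $\mu$ does not depend on $f$, $X$ or $H$.
\end{theorem}

\begin{proof}
Let $N=\lceil C_2\sqrt{\log H}\,\rceil$ with a large constant $C_2$, and suppose that $|\xi-X|\le e^{-C_0N^2}$. By Theorem \ref{t-an} and \eqref{Om},
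$$
|P(p)|\le H^h|q|^{\delta N^3}e^{O(N^2\log^2N)}.
$$
The complex conjugate of $P(p)$ has the same modulus. Since $q$ is admissible, Lemma \ref{L-conj} applies to all remaining embeddings of $K$. Taking $\varepsilon$ small and then $C_2$
large, we obtain
$$
1\le\bigl|\operatorname{Norm}_{K/\mathbb{Q}}P(p)\bigr|\le H^{h[K:\mathbb{Q}]}\,|q|^{\delta N^3/2}.
$$
But $h\log H=O(N^3/C_2^2)$, so the right-hand side is less than $1$ when $C_2$ is large enough. This contradiction shows that $|\xi-X|>e^{-C_0N^2}\ge H^{-\mu}$ with $\mu=4C_0C_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We have $[k]_q^{-j}=(1-q)^j(1-q^k)^{-j}$. So, after multiplication by a fixed positive integer, a linear form over $\OK$ in the given numbers becomes $\xi-X$, with $H$ enlarged by a
constant factor. If $f=0$, then $X\ne0$, and $|X|\ge H^{1-[K:\mathbb{Q}]}$ because the norm of $X$ is a nonzero integer. For $f\ne0$ we use Theorem \ref{t-crit}, and only have to
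choose $\alpha$ and $\eta$.

Let $(\kappa,w)=(2,5)$. We take $\alpha=9/8$ and $\eta=13/8$. Then \eqref{par} holds, and
\begin{gather*}
\beta=\frac{13}{16}-\frac{343}{1536}-\frac3{32}=\frac{761}{1536}>0.4954,\qquad \theta=\frac{1539}{12544}>0.1226,\\
\gamma=\frac{85}{14\pi^2}<0.6153.
\end{gather*}
Hence $\delta>0.0027$.

Now let $w\le3\lambda$, where $\lambda=\sqrt\kappa\ge1$. We may assume that $w=\lfloor3\lambda\rfloor\ge3$, so that $\pi^2\gamma\le3\lambda+1.1$. We take $\alpha=1$ and $\eta=\lambda$. Then
\eqref{par} holds and $\beta>\lambda/3$. The integral in \eqref{theta} decreases as $w$ increases. Replacing $w$ by $3\lambda$, we find
$$
\theta\ge\frac1{2(\lambda+3)}\Bigl(1-\frac1{\lambda(\lambda+3)}\Bigr)\ge\frac3{8(\lambda+3)}.
$$
Since $\pi^2>9.75$, it follows that
$$
\pi^2\delta>\frac\lambda4+\frac{3.6}{\lambda+3}-1.1.
$$
The right-hand side equals $0.05$ at $\lambda=1$ and is increasing for $\lambda\ge1$. Thus $\delta>0$.
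\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $(\kappa,w)=(2,5)$ and $z=q$, so that $z^kq^{\kappa k(k-1)/2}=q^{k^2}$. By \eqref{two-one},
$$
\zeta_q^\star[\{2\}^s,1]=(1-q)^{2s+1}\sum_{k=1}^\infty q^{k^2}f_s(q^k),\qquad f_s(x)=\frac{x^s(1+x)}{(1-x)^{2s+1}}.
$$
The functions $f_0,f_1,f_2$ are integer linear combinations of $(1-x)^{-j}$, $0\le j\le5$. They are linearly independent, because their poles at $1$ have different orders. The assertion
therefore follows from Theorem \ref{T2}.
\end{proof}

Finally, the two expansions in Corollary \ref{C1} are obtained from $f_1(x)=\sum_{m\ge1}m^2x^m$ and $12f_2(x)=\sum_{m\ge1}(m^4-m^2)x^m$ by collecting the terms with $k(k+m)=n$.

\begin{thebibliography}{99}

\bibitem{Ap} R.~Ap\'ery, \emph{Irrationalit\'e de $\zeta(2)$ et $\zeta(3)$}, Ast\'erisque \textbf{61} (1979), 11--13.

\bibitem{Be} J.-P.~B\'ezivin, \emph{Sur les propri\'et\'es arithm\'etiques d'une fonction enti\`ere}, Math. Nachr. \textbf{190} (1998), 31--42.

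\bibitem{Bo} P.~B.~Borwein, \emph{On the irrationality of $\sum 1/(q^n+r)$}, J. Number Theory \textbf{37} (1991), 253--259.

\bibitem{Du} D.~Duverney, \emph{Irrationalit\'e d'un $q$-analogue de $\zeta(2)$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{321} (1995), 1287--1289.

\bibitem{Er} P.~Erd\H{o}s, \emph{On arithmetical properties of Lambert series}, J. Indian Math. Soc. \textbf{12} (1948), 63--66.

\bibitem{Fa} A.~Fauzan, \emph{$\zeta(5)$ is irrational}, preprint, Zenodo, 2026, doi:10.5281/zenodo.22826419.

\bibitem{FLSZ} S.~Fischler, L.~Lai, J.~Sprang, W.~Zudilin, \emph{Many more odd zeta values are irrational}, preprint, 2026, arXiv:2611.16156.

\bibitem{HP} Kh.~Hessami Pilehrood, T.~Hessami Pilehrood, \emph{On $q$-analogues of two-one formulas for multiple harmonic sums and multiple zeta star values},
Monatsh. Math. \textbf{176} (2015), 275--291.

\bibitem{JM} F.~Jouhet, E.~Mosaki, \emph{Irrationalit\'e aux entiers impairs positifs d'un $q$-analogue de la fonction z\^eta de Riemann},
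Int. J. Number Theory \textbf{6} (2010), 959--988.

\bibitem{KRZ} C.~Krattenthaler, T.~Rivoal, W.~Zudilin, \emph{S\'eries hyperg\'eom\'etriques basiques, $q$-analogues des valeurs de la fonction z\^eta et s\'eries d'Eisenstein},
J. Inst. Math. Jussieu \textbf{5} (2006), 53--79.

\bibitem{KRVZ} C.~Krattenthaler, I.~Rochev, K.~V\"a\"an\"anen, W.~Zudilin, \emph{On the non-quadraticity of values of the $q$-exponential function and related $q$-series},
Acta Arith. \textbf{136} (2009), 243--269.

\bibitem{Ne} Yu.~V.~Nesterenko, \emph{Modular functions and transcendence questions}, Sb. Math. \textbf{187} (1996), 1319--1348.

\bibitem{OZ} Y.~Ohno, W.~Zudilin, \emph{Zeta stars}, Commun. Number Theory Phys. \textbf{2} (2008), 325--347.

\bibitem{PV} K.~Postelmans, W.~Van Assche, \emph{Irrationality of $\zeta_q(1)$ and $\zeta_q(2)$}, J. Number Theory \textbf{126} (2007), 119--154.

\bibitem{Zhao} J.~Zhao, \emph{Identity families of multiple harmonic sums and multiple zeta star values}, J. Math. Soc. Japan \textbf{68} (2016), 1669--1694.

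\bibitem{Zu1} W.~Zudilin, \emph{On the irrationality of generalized $q$-logarithm}, Res. Number Theory \textbf{2} (2016), Art.~15.

\bibitem{Zu2} W.~Zudilin, \emph{A determinantal approach to irrationality}, Constr. Approx. \textbf{45} (2017), 301--310.

\end{thebibliography}

\end{document}
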